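\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\stirlingI}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}

\title{The Harer-Zagier and Jackson formulas for bipartite maps with any number of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bipartite maps with prescribed face degrees $\alpha$ and white vertex degrees $\gamma$ correspond to products of two conjugacy classes of the symmetric group. For one face, Chen expressed their number in every genus through a sum of products of binomial coefficients over vectors of positive integers. We extend this formula to all $\alpha$ and $\gamma$. The vectors become matrices, positivity becomes a weighted form of Hall's marriage condition, and the sum remains free of subtraction. The proof applies to constellations as well, and gives Harer-Zagier and Jackson formulas for any number of faces. We deduce that the genus distribution is determined by the average face numbers of certain transportation polytopes, which implies a unimodality theorem. We also determine all chambers of degrees throughout which the genus polynomial has only real zeros. In every other chamber, almost all genus polynomials have a nonreal zero.
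\end{abstract}

\section{Introduction}\label{sec1}

A bipartite map is a cellular embedding of a connected graph, with vertices properly colored black and white, in a closed oriented surface. Once its edges are labeled by $[n]=\{1,\ldots,n\}$, it is described by a factorization $\omega=\sigma\pi$ in the symmetric group $\mathfrak S_n$ whose factors generate a transitive group. The cycles of $\omega$, $\sigma$ and $\pi$ are the faces, the white vertices and the black vertices. If $\ell(\cdot)$ denotes the number of cycles, the genus $g$ is given by
$$
2-2g=\ell(\omega)+\ell(\sigma)+\ell(\pi)-n .
$$

Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ and $\gamma=(\gamma_1,\ldots,\gamma_d)$ be partitions of $n$, with parts listed in any order. Write $\mathcal C_\gamma$ for the conjugacy class of cycle-type $\gamma$, and $z_\gamma=n!/|\mathcal C_\gamma|$. Fix $\omega\in\mathcal C_\alpha$. Let $\mu_{n,m}(\alpha,\gamma)$ be the number of transitive factorizations $\omega=\sigma\pi$ with $\sigma\in\mathcal C_\gamma$ and $\ell(\pi)=m$, and put
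$$
P_{\alpha,\gamma}(x)=\sum_{m>0}\mu_{n,m}(\alpha,\gamma)\,x^m .
$$
The corresponding number of rooted maps is $n\mu_{n,m}(\alpha,\gamma)/z_\alpha$.

The one-face case $r=1$ has a long history. It includes the formula of Harer and Zagier~\cite{HZ}, where all parts of $\gamma$ equal $2$, and the work of Jackson~\cite{J87,J88}, Zagier~\cite{Zag} and Stanley~\cite{St11}. A recent random matrix treatment is due to Dubach and Mai~\cite{DuM}. The main theorem of Chen~\cite{Chen} states that
\begin{align}\label{eq:chen}
\mu_{n,m}((n),\gamma)=|\mathcal C_\gamma|\sum_{k=0}^{n-m}\frac{(-1)^k\stirlingI{m+k}{m}}{(m+k)!}
\sum_{\substack{k_1+\cdots+k_d=n-m-k+1\\ k_1,\ldots,k_d>0}}\ \prod_{j=1}^d\binom{\gamma_j}{k_j},
\end{align}
where the brackets are signless Stirling numbers of the first kind. Equivalently, it gives the coefficients of $P_{(n),\gamma}(x)$ in the basis $\binom xk$ without any subtraction, just as the Harer-Zagier formula does.

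For several faces, formulas of this kind are known under restrictions. Goulden and Slofstra~\cite{GS} treated two faces when all parts of $\gamma$ equal $2$, and Chan~\cite{Chan} extended this to faces that are adjacent in a tree-like pattern. Fusy and Guitter~\cite{FG} related face-colored Eulerian maps and regular bipartite maps to maps with marked edges, and their identities are the closest precedent for Section~\ref{sec:poly} below. Bai and Chen~\cite{BC1,BC2} extended eq.~\eqref{eq:chen} to two faces when every part of $\gamma$ exceeds the smaller part of $\alpha$, and also treated $\gamma=\alpha$. They proved that the zeros of their polynomials are imaginary, as Stanley~\cite{St11} had done for one face. For unrestricted $\alpha$ and $\gamma$, the numbers can be extracted as coefficients of multivariate series, summed over commutation patterns in Hahn, Kramer and Lewa\'nski~\cite{HKL} and over graphs in Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS}. As far as we know, no counterpart of eq.~\eqref{eq:chen} has been given in this generality.

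For an $r\times d$ matrix $K=(k_{ij})$ of nonnegative integers, let $k_{i\bullet}$, $k_{\bullet j}$ and $|K|$ be its row sums, column sums and total sum. With $(x)_k=x(x-1)\cdots(x-k+1)$, set
$$
\wt(K)=\frac{\prod_i(\alpha_i)_{k_{i\bullet}}\prod_j(\gamma_j)_{k_{\bullet j}}}{\prod_{i,j}k_{ij}!}.
$$
For $I\subseteq[r]$, let $N(I)$ be the set of columns having a nonzero entry in some row of $I$. We call $K$ \emph{admissible} if
\begin{align}\label{eq:hall}
\sum_{j\in N(I)}\gamma_j\ \geq\ \sum_{i\in I}\alpha_i\quad\text{for all $I\subseteq[r]$, with strict inequality if $1\in I\neq[r]$.}
\end{align}
We prove the following.
\begin{itemize}
\item[(i)] For all $\alpha$ and $\gamma$ (Theorem~\ref{thm:main}),
\begin{align}\label{eq:main}
P_{\alpha,\gamma}(x)=\frac1{z_\gamma}\sum_{\substack{K\text{ admissible}\\ |K|\leq n}}\wt(K)\,(n-|K|)!\binom{x}{n+1-|K|}.
\end{align}
The case $r=1$ is eq.~\eqref{eq:chen}. A version in which $\pi$ is replaced by any number of factors holds too (Theorem~\ref{thm:const}).
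\item[(ii)] The coefficients of $P_{\alpha,\gamma}$ in the basis $\binom xk$ count faces of simple polytopes (Theorem~\ref{thm:poly}). As a result, the numerator of $\sum_N P_{\alpha,\gamma}(N)y^N$ is always symmetric and unimodal.
\item[(iii)] All zeros of $P_{\alpha,\gamma}$ are imaginary under explicit inequalities on the parts, for any number of faces (Theorem~\ref{thm:real}). This includes the cases of Stanley and of Bai and Chen. For fixed $r$ and $d$, the property fails for almost all other pairs (Theorem~\ref{thm:converse}).
\item[(iv)] The formulas of Jackson and of Harer and Zagier extend to any number of faces (Corollaries~\ref{cor:jackson} and~\ref{cor:HZ}).
\end{itemize}

Section~\ref{sec2} recalls the character theory that turns the problem into a determinant. In Section~\ref{sec3} we evaluate the logarithm of this determinant by decomposing partial matchings. Section~\ref{sec4} contains the explicit formula and its consequences.

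\section{Review of the character theory}\label{sec2}

Let $R$ and $C$ be disjoint copies of $[r]$ and $[d]$. Their elements are called \emph{rows} and \emph{columns}, and the elements of $V=R\cup C$ are \emph{nodes}. The \emph{size} $w_v$ of a node is $\alpha_i$ for row $i$ and $\gamma_j$ for column $j$. For $U\subseteq V$, let $\alpha(U)$ and $\gamma(U)$ be the total sizes of the rows and of the columns in $U$, and let
$$
\delta(U)=\alpha(U)-\gamma(U).
$$
We give each node $v$ its own set of $w_v$ \emph{slots}, together with a cyclic permutation of them. Let $\omega_U$ and $\tau_U$ be the products of these cycles over the rows and over the columns of $U$.

Fix $t\geq1$ and $\mathbf x=(x_1,\ldots,x_t)$. Consider the tuples $(\phi,\pi_1,\ldots,\pi_t)$ in which $\phi$ is a bijection from the row slots of $U$ to its column slots, the $\pi_s$ permute the row slots, and
$$
\omega_U=\sigma\pi_1\cdots\pi_t,\qquad\text{where }\sigma=\phi^{-1}\tau_U\phi .
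$$
Let $Z_U(\mathbf x)$ be the sum of $\prod_s x_s^{\ell(\pi_s)}$ over these tuples. Thus $Z_\emptyset=1$, and $Z_U=0$ unless $\delta(U)=0$. For $U\neq\emptyset$, let $F_U(\mathbf x)$ be the part of the sum in which $\sigma,\pi_1,\ldots,\pi_t$ generate a transitive group. Each $\sigma\in\mathcal C_\gamma$ comes from $z_\gamma$ bijections, so $P_{\alpha,\gamma}(\mathbf x):=F_V(\mathbf x)/z_\gamma$ counts transitive factorizations $\omega=\sigma\pi_1\cdots\pi_t$. These are known as constellations, and $t=1$ gives the polynomial of Section~\ref{sec1}.

Take commuting variables $\eps_v$ with $\eps_v^2=0$, and write $\eps^U=\prod_{v\in U}\eps_v$. The relation $\sum_U a_U\eps^U=\exp\sum_{U\neq\emptyset}b_U\eps^U$ says that $a_U$ is the sum of $b_{X_1}\cdots b_{X_k}$ over the set partitions $\{X_1,\ldots,X_k\}$ of $U$. For a fixed node $\rho$, it implies
\begin{align}\label{eq:rooted}
a_U=\sum_{\rho\in X\subseteq U}a_{U\setminus X}\,b_X\qquad(\rho\in U),
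\end{align}
and these equations determine the $b_X$ with $\rho\in X$ recursively. Splitting a tuple into orbits gives
\begin{align}\label{eq:exp}
\sum_U Z_U\,\eps^U=\exp\sum_{U\neq\emptyset}F_U\,\eps^U .
\end{align}

Let $\chi^\lambda$ be the irreducible character indexed by $\lambda$, let $f^\lambda$ be its degree, and let $c(u)=j-i$ be the content of a cell $u=(i,j)$. We use two classical facts. By a theorem of Jucys~\cite{Ju}, the central element $\sum_\pi x^{\ell(\pi)}\pi$ acts on the representation $\lambda$ as the scalar $\prod_{u\in\lambda}(x+c(u))$. By Frobenius's formula~\cite[Section 7.17]{EC2}, the power sums $p_\nu$ and the alternants $A_\lambda=\det(q_j^{\lambda_i+N-i})$ in $N$ variables satisfy $p_\nu A_\emptyset=\sum_\lambda\chi^\lambda(\nu)A_\lambda$, where $\lambda\vdash|\nu|$ has at most $N$ parts.

\begin{lemma}\label{lem:char}
If $\alpha(U)=\gamma(U)=k$, then
$$
Z_U(\mathbf x)=\sum_{\lambda\vdash k}\chi^\lambda(\omega_U)\chi^\lambda(\tau_U)\prod_{s=1}^t\prod_{u\in\lambda}(x_s+c(u)).
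$$
\end{lemma}

\begin{proof}
By definition, $Z_U$ is the coefficient of $\omega_U$ in $\big(\sum_\phi\phi^{-1}\tau_U\phi\big)\prod_s\sum_\pi x_s^{\ell(\pi)}\pi$. The first factor is central and acts on $\lambda$ as $k!\,\chi^\lambda(\tau_U)/f^\lambda$. In a central element with eigenvalues $\theta_\lambda$, the coefficient of $\omega_U$ is $\sum_\lambda f^\lambda\chi^\lambda(\omega_U)\theta_\lambda/k!$. Now apply Jucys's theorem.
\end{proof}

Suppose that $x_1,\ldots,x_t$ are positive integers with minimum $N$. Take variables $y_1,\ldots,y_t$, and put $\partial_s=\partial/\partial y_s$, $Y=y_1\cdots y_t$ and $D=\partial_1\cdots\partial_t$. On the monomials $e_k=\prod_s y_s^{x_s-N+k}$, $k\geq0$, these operators act by
$$
Ye_k=e_{k+1},\qquad De_k=G(k)e_{k-1},\qquad\text{where } G(k)=\prod_s(x_s-N+k).
$$
Since $G(0)=0$, they preserve the span of the $e_k$. Define
$$
T=\prod_{i\in R}(1+\eps_iD^{\alpha_i})\ \prod_{j\in C}(1+\eps_jY^{\gamma_j}),
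$$
and let $T_{ab}$ be the coefficient of $e_a$ in $Te_b$. The next statement is a form of the standard determinant for hypergeometric tau functions~\cite{OS}.

\begin{proposition}\label{prop:det}
We have $\det(T_{ab})_{0\leq a,b<N}=\sum_U Z_U(\mathbf x)\,\eps^U$.
\end{proposition}

\begin{proof}
Put $e_\lambda=e_{\lambda_1+N-1}\wedge\cdots\wedge e_{\lambda_N}$. The determinant is the coefficient of $e_\emptyset$ in $(\bigwedge^NT)e_\emptyset$. As $\eps_v^2=0$, we have $\bigwedge^N(1+\eps_vS)=1+\eps_v\widehat S$, where $\widehat S$ is the action of $S$ by the Leibniz rule.

Make the $e_k$ orthogonal with $\langle e_k,e_k\rangle=G(1)\cdots G(k)$. Then $D$ is adjoint to $Y$, so the coefficient of $\eps^U$ in the determinant is
$$
\Big\langle\prod_{j\in U\cap C}\widehat{Y^{\gamma_j}}\,e_\emptyset,\ \prod_{i\in U\cap R}\widehat{Y^{\alpha_i}}\,e_\emptyset\Big\rangle\Big/\langle e_\emptyset,e_\emptyset\rangle .
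$$
If $e_\lambda$ is identified with $A_\lambda$, then $\widehat{Y^k}$ is multiplication by $p_k$. The $e_\lambda$ are orthogonal, and
$$
\frac{\langle e_\lambda,e_\lambda\rangle}{\langle e_\emptyset,e_\emptyset\rangle}=\prod_{u\in\lambda}G(N+c(u))=\prod_s\prod_{u\in\lambda}(x_s+c(u)).
$$
By Frobenius's formula we obtain $0$ if $\delta(U)\neq0$, and otherwise the sum in Lemma~\ref{lem:char} restricted to partitions with at most $N$ parts. The remaining partitions have a cell of content $-N$ and contribute nothing.
\end{proof}

\section{General bipartite maps and constellations}\label{sec3}

A \emph{matching} on $U\subseteq V$ is a set of disjoint pairs, each made of a row slot and a column slot of $U$. Slots may be left unmatched. A \emph{$t$-matching} $M=(M_1,\ldots,M_t)$ is a tuple of matchings on $U$, and the set $U$ is part of its data. The \emph{graph} of $M$ has node set $U$ and one edge for each pair of each $M_s$. The restriction $M|X$ keeps the pairs lying within $X$.

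A set $X\subseteq U$ is \emph{closed} if no edge joins a row in $X$ to a column outside $X$. Unions and intersections of closed sets are closed. If $A\subseteq B$ are closed, then the closed sets of $M|(B\setminus A)$ are exactly the sets $X\setminus A$ with $X$ closed and $A\subseteq X\subseteq B$. We call $M$
\begin{itemize}
\item \emph{raising} if $\delta(X)<0$ for all closed $X\neq\emptyset$;
\item \emph{level} if $\delta(U)=0$ and $\delta(X)\leq0$ for all closed $X$;
\item \emph{lowering} if $\delta(X)<\delta(U)$ for all closed $X\neq U$.
\end{itemize}
Fix any node $\rho$ as the \emph{root}. A $t$-matching on a set $U\ni\rho$ is \emph{admissible} if it is level and $\delta(X)<0$ for all closed $X$ with $\rho\in X\neq U$. Its graph is then connected. Indeed, if the component $X$ of $\rho$ were not $U$, we would have $\delta(X)<0$ and $\delta(U\setminus X)\leq0$, contrary to $\delta(U)=0$.

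\begin{theorem}\label{thm:const}
Let $x_1,\ldots,x_t$ be positive integers with minimum $N$. Then, for any root,
\begin{align}\label{eq:const}
P_{\alpha,\gamma}(\mathbf x)=\frac1{z_\gamma}\sum_{u=1}^{N}\ \sum_{M}\ \prod_{s=1}^t(x_s-u)_{n-|M_s|},
\end{align}
where $M$ runs over the admissible $t$-matchings on $V$.
\end{theorem}

To prove this, we find the triangular factorization of $T$ explicitly. To a $t$-matching $M$ on $U$ we attach the operator
$$
O(M)=\prod_{s=1}^t y_s^{\gamma(U)-|M_s|}\,\partial_s^{\alpha(U)-|M_s|}.
$$
It sends $e_k$ to a multiple of $e_{k-\delta(U)}$, and to zero if $k<\delta(U)$.

\begin{lemma}\label{lem:product}
Let $M'$ and $M''$ be $t$-matchings on disjoint sets $U'$ and $U''$. Then $O(M')O(M'')=\sum O(M)$, summed over the $t$-matchings $M$ on $U'\cup U''$ for which $M|U'=M'$, $M|U''=M''$ and $U''$ is closed.
\end{lemma}

\begin{proof}
Such an $M$ is obtained by matching, independently for each $s$, some of the $a$ free row slots of $M'_s$ with some of the $b$ free column slots of $M''_s$. There are $k!\binom ak\binom bk$ ways to add $k$ pairs, and Leibniz's rule reads $\partial^ay^b=\sum_k k!\binom ak\binom bk y^{b-k}\partial^{a-k}$.
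\end{proof}

Taking $U'$ to consist of rows and $U''$ of columns, we see that $T=\sum\eps^UO(M)$, summed over all $U$ and all $t$-matchings $M$ on $U$. Let $T_+$, $T_0$ and $T_-$ be the same sum restricted to raising, level and lowering $M$. Each has the constant term $1$, from $U=\emptyset$.

The decomposition in the next proof is a weighted version of that of Dulmage and Mendelsohn~\cite{DM}. The idea of turning such a filtration into a factorization of a generating series is borrowed from Reineke's Harder-Narasimhan recursion for quivers~\cite{Re}.

\begin{lemma}\label{lem:gauss}
We have $T=T_+T_0T_-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}, we must show that every $M$ on $U$ has exactly one pair of closed sets $X_0\subseteq X_1$ such that $M|X_0$ is lowering, $M|(X_1\setminus X_0)$ is level and $M|(U\setminus X_1)$ is raising. In terms of the closed sets $X$ of $M$, these conditions are
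\begin{itemize}
\item[(a)] $\delta(X)<\delta(X_0)$ if $X\subsetneq X_0$;
\item[(b)] $\delta(X)\leq\delta(X_0)=\delta(X_1)$ if $X_0\subseteq X\subseteq X_1$;
\item[(c)] $\delta(X)<\delta(X_1)$ if $X\supsetneq X_1$.
\end{itemize}
Since $\delta(X\cup X')+\delta(X\cap X')=\delta(X)+\delta(X')$, the closed sets maximizing $\delta$ are stable under union and intersection. The smallest and the largest of them satisfy (a)--(c).

Conversely, assume (a)--(c). For any closed $X$, the difference $\delta(X)-\delta(X_0)$ equals
$$
\big\{\delta(X\cap X_0)-\delta(X_0)\big\}+\big\{\delta((X\cap X_1)\cup X_0)-\delta(X_0)\big\}+\big\{\delta(X\cup X_1)-\delta(X_1)\big\}.
$$
All three terms are nonpositive, so $X_0$ and $X_1$ are maximizers. If $X$ is a maximizer, all three vanish, and then $X_0\subseteq X\subseteq X_1$ by (a) and (c). This proves uniqueness.
\end{proof}

Let $L_U$ and $H_U$ be the sums of $O(M)$ over the level and over the admissible $t$-matchings on $U$. Both are diagonal in the basis $(e_k)$.

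\begin{lemma}\label{lem:log}
If $\rho\in U$, then $L_U=\sum_{\rho\in X\subseteq U}L_{U\setminus X}H_X$.
\end{lemma}

\begin{proof}
The right-hand side is the sum of $O(M)$ over the pairs $(M,X)$ in which $X\ni\rho$ is closed, $M|X$ is admissible and $M|(U\setminus X)$ is level. Such an $M$ is level, because $\delta(U)=0$ and $\delta(A)=\delta(A\cap X)+\delta(A\setminus X)\leq0$ for closed $A$.

Now let $M$ be level. For closed $X\ni\rho$, the restriction $M|X$ is admissible exactly when $X$ is minimal among the closed sets that contain $\rho$ and have $\delta=0$. This family contains $U$ and is stable under intersection, since its members maximize $\delta$. Hence there is exactly one such $X$. For closed $A\supseteq X$ we have $\delta(A\setminus X)=\delta(A)\leq0$, so $M|(U\setminus X)$ is level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
On a nonempty set $U$, a raising $t$-matching has $\delta(U)<0$ and a lowering one has $\delta(U)>0$. So $T_+$ is lower unitriangular, $T_0$ is diagonal and $T_-$ is upper unitriangular. By Lemma~\ref{lem:gauss},
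$$
T_{ab}=\sum_{k\leq\min(a,b)}(T_+)_{ak}(T_0)_{kk}(T_-)_{kb},\qquad\text{whence}\qquad\det(T_{ab})_{0\leq a,b<N}=\prod_{k=0}^{N-1}(T_0)_{kk}.
$$
By Proposition~\ref{prop:det} and eq.~\eqref{eq:exp}, $F_V$ is the coefficient of $\eps^V$ in $\sum_{k<N}\log(T_0)_{kk}$. Comparing Lemma~\ref{lem:log} with eq.~\eqref{eq:rooted}, the coefficient of $\eps^V$ in $\log(T_0)_{kk}$ is $(H_V)_{kk}$. Therefore
\begin{align}\label{eq:trace}
z_\gamma P_{\alpha,\gamma}(\mathbf x)=\sum_{k=0}^{N-1}(H_V)_{kk}.
\end{align}
Finally, for $M$ on $V$, the operator $O(M)$ multiplies $e_k$ by $\prod_s(x_s-N+k)_{n-|M_s|}$. Put $u=N-k$.
\end{proof}

\section{Multi-face bipartite maps and maps}\label{sec4}

Unless stated otherwise, we now take $t=1$ and let the root be the first row. We write $p=r+d$ and $\beta=n-p+1$, so that a map of genus $g$ has $m=\beta+1-2g$ black vertices.

\subsection{Explicit formulas}

\begin{theorem}[Explicit formula for any number of faces]\label{thm:main}
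Eq.~\eqref{eq:main} holds for all $\alpha,\gamma\vdash n$. Equivalently, for $m>0$,
\begin{align}\label{eq:mu}
\mu_{n,m}(\alpha,\gamma)=\frac1{z_\gamma}\sum_{k=0}^{n-m}\frac{(-1)^k\stirlingI{m+k}{m}}{m+k}
\sum_{\substack{K\text{ admissible}\\ |K|=n-m-k+1}}\frac{\prod_i(\alpha_i)_{k_{i\bullet}}\prod_j(\gamma_j)_{k_{\bullet j}}}{\prod_{i,j}k_{ij}!}.
\end{align}
\end{theorem}

\begin{proof}
Since $\sum_{k<N}(k)_a=a!\binom N{a+1}$, Theorem~\ref{thm:const} gives
\begin{align}\label{eq:match}
z_\gamma P_{\alpha,\gamma}(x)=\sum_{M\text{ admissible}}(n-|M|)!\binom{x}{n+1-|M|}
\end{align}
for positive integers $x$, and hence identically. Let $k_{ij}$ be the number of pairs of $M$ between row $i$ and column $j$. A given matrix $K$ arises from $\wt(K)$ matchings.

The closed sets are the sets $I\cup J$ with $I\subseteq R$ and $N(I)\subseteq J\subseteq C$, and for fixed $I$ the largest value of $\delta$ occurs at $J=N(I)$. Also, the inequality for $I=R$ forces $N(R)=C$. So $M$ is admissible exactly when $K$ satisfies eq.~\eqref{eq:hall}. This proves eq.~\eqref{eq:main}. The coefficient of $x^m$ in $(m+k-1)!\binom x{m+k}$ is $(-1)^k\stirlingI{m+k}{m}/(m+k)$, which gives eq.~\eqref{eq:mu}.
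\end{proof}

For $r=1$, admissibility means that all entries are positive, and $\wt(K)=\frac{n!}{(m+k-1)!}\prod_j\binom{\gamma_j}{k_{1j}}$. Thus eq.~\eqref{eq:mu} becomes eq.~\eqref{eq:chen} term by term. Factorizations that need not be transitive, counted by the numbers $\xi_{n,m}(\alpha,\gamma)$ of~\cite{Chen}, are covered as well. Indeed, $\sum_m\xi_{n,m}(\alpha,\gamma)x^m=|\mathcal C_\alpha|Z_V(x)/z_\gamma$, and by eq.~\eqref{eq:exp} $Z_V$ is a sum of products of polynomials $F_U$, each given by the theorem.

As an example, take $\alpha=(3,3)$ and $\gamma=(2,2,2)$, so that $z_\gamma=48$. A matrix is admissible when no two of its zeros share a row or a column. The total weights for $|K|=4,5,6$ are $1728$, $3456$ and $720$. Hence
$$
P_{\alpha,\gamma}(x)=72\binom x3+72\binom x2+15\binom x1=12x^3+3x,
$$
in agreement with the $12$ spheres and $3$ tori obtained by gluing two triangles.

An admissible matching is connected, so $|K|\geq p-1$, and only the terms $k\leq2g$ occur in eq.~\eqref{eq:mu}. For $g=0$ we are left with a sum over trees, to be compared with the planar bijection of Bousquet-M\'elou and Schaeffer~\cite{BMS}.

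\begin{corollary}[Genus zero]
If $m=\beta+1>0$, then
$$
\mu_{n,m}(\alpha,\gamma)=\frac1{m\,z_\gamma}\sum\ \prod_{v\in V}(w_v)_{\deg v},
$$
summed over the spanning trees of the complete bipartite graph on $R\cup C$ that satisfy eq.~\eqref{eq:hall}.
\end{corollary}

\subsection{Transportation polytopes}\label{sec:poly}

Let $\phi$ be a matching on $V$ that uses every slot and has a connected graph. These matchings are the bijections counted by $F_V$. Let $\Pi_\phi$ be the polytope of nonnegative functions on the $n$ edges of $\phi$ whose sum is
$$
\alpha_1+1-\tfrac1p\ \text{ at row }1,\qquad\alpha_i-\tfrac1p\ \text{ at row }i>1,\qquad\gamma_j+\tfrac1p\ \text{ at column }j .
$$

\begin{theorem}\label{thm:poly}
Each $\Pi_\phi$ is a simple polytope of dimension $\beta$, and
$$
P_{\alpha,\gamma}(x)=\frac1{z_\gamma}\sum_\phi\sum_{\mathcal F}\binom{x}{1+\codim\mathcal F},
$$
where $\mathcal F$ runs over the nonempty faces of $\Pi_\phi$, including $\Pi_\phi$ itself.
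\end{theorem}

\begin{proof}
An admissible matching $M$ extends to $(n-|M|)!$ matchings $\phi$, all connected. So the right-hand side of eq.~\eqref{eq:match} is the sum of $\binom x{1+|\phi\setminus M|}$ over all $\phi$ and all admissible $M\subseteq\phi$. We identify these $M$ with the faces of $\Pi_\phi$.

For the perturbed sizes, $\delta$ becomes $\delta'(X)=\delta(X)-|X|/p$ if $\rho\notin X$, and $\delta'(X)=\delta(X)+1-|X|/p$ if $\rho\in X$. As $\delta$ is integer valued, $M$ is admissible exactly when $\delta'\leq0$ on all its closed sets. By Gale's supply-demand theorem~\cite{Gale}, the latter condition holds exactly when some point of $\Pi_\phi$ has its support in $M$. The matching $\phi$ itself is admissible: the row slots of a closed set $X$ are matched into its column slots, so $\delta(X)\leq0$, with equality only if $X$ is a union of components. Thus $\Pi_\phi\neq\emptyset$.

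The support of any point of $\Pi_\phi$ is admissible, hence connected. The support of a vertex contains no cycle, since one could alternately add and subtract a small amount along it. So it is a spanning tree. The values on the other $\beta$ edges are free coordinates for the solutions of the linear equations, and near the vertex $\Pi_\phi$ is the nonnegative orthant in these coordinates. Hence $\Pi_\phi$ is simple of dimension $\beta$.

For admissible $M\subseteq\phi$, the points supported in $M$ form a nonempty face, and every nonempty face arises in this way. The orthant at one of its vertices shows that this face has codimension $|\phi\setminus M|$ and contains a point with support exactly $M$. So different $M$ give different faces.
\end{proof}

\begin{corollary}[Unimodality]
Suppose $P_{\alpha,\gamma}\neq0$. Then
$$
\sum_{N\geq1}P_{\alpha,\gamma}(N)\,y^N=\frac{y\,(h_0+h_1y+\cdots+h_\beta y^\beta)}{(1-y)^{\beta+2}},
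$$
where $h_i=h_{\beta-i}$ and $0<h_0\leq h_1\leq\cdots\leq h_{\lfloor\beta/2\rfloor}$. In particular, the proportion of planar maps among the maps with degrees $\alpha,\gamma$ is at least $1/\beta!$, with equality for $\alpha=\gamma=(n)$.
\end{corollary}

\begin{proof}
We have $\sum_N\binom N{k+1}y^N=y^{k+1}/(1-y)^{k+2}$. So $z_\gamma\sum_ih_iy^i$ is the sum over $\phi$ of the $h$-polynomials $\sum_{\mathcal F}y^{\codim\mathcal F}(1-y)^{\dim\mathcal F}$. The $h$-polynomial of a simple $\beta$-polytope has constant term $1$, is symmetric of degree $\beta$ by the Dehn-Sommerville equations, and is unimodal by Stanley's theorem~\cite{St80}. The number of all maps is $P_{\alpha,\gamma}(1)=h_0$. The number of planar ones is the coefficient of $x^{\beta+1}$, namely $\sum_ih_i/(\beta+1)!\geq h_0/\beta!$. For $\alpha=\gamma=(n)$ we have $\beta=n-1$, and only $\sigma=\omega$ is planar.
\end{proof}

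\subsection{Zeros}

Let $\mathcal I$ be the set of complex polynomials that are zero or have all their zeros on the imaginary axis. We call the pair $(\alpha,\gamma)$ \emph{real-rooted} if $P_{\alpha,\gamma}\in\mathcal I$. For $P_{\alpha,\gamma}\neq0$, this says that the genus polynomial $\sum_g\mu_{n,\beta+1-2g}(\alpha,\gamma)y^g$ has only real zeros, and it implies that the genus distribution is log-concave.

We call the pair \emph{lacunary} if the nodes can be ordered $v_1,\ldots,v_p$ so that, apart from $v_1$,
\begin{itemize}
\item the size of each row is greater than the total size of the later columns, and
\item the size of each column is at least the total size of the later rows.
\end{itemize}
For instance, a pair with $\alpha_2+\cdots+\alpha_r\leq\min_j\gamma_j$ is lacunary: list the first row, then the columns, then the other rows. This family already contains the cases of~\cite{St11,BC2}. Likewise, a pair with $\gamma_2+\cdots+\gamma_d<\min_i\alpha_i$ is lacunary.

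We need a variant of the comparison of moduli used in~\cite{St11,BC2}. Put $\Phi_a(u)=\prod_{j=1}^a\big(u+j-\frac{a+1}2\big)$ for $a>0$, and $\Phi_a=1$ for $a\leq0$.

\begin{lemma}\label{lem:shift}
Let $a\geq0$ and $c\geq1$ be integers, $b\geq0$ and $|\zeta|=1$. If $A\in\Phi_a\mathcal I$ and $B\in\mathcal I$, then
$$
A(u+\tfrac c2)B(u+b)-\zeta A(u-\tfrac c2)B(u-b)\ \in\ \Phi_{a-c}\,\mathcal I .
$$
\end{lemma}

\begin{proof}
We may assume $AB\neq0$. The polynomial $\Phi_a(u+\frac c2)$ is $\Phi_{a-c}(u)$ times a polynomial whose zeros are all negative. Hence $A(u+\frac c2)B(u+b)=\kappa\,\Phi_{a-c}(u)\prod_j(u-\theta_j)$ with $\operatorname{Re}\theta_j\leq0$. Reflecting all zeros in the imaginary axis gives $A(u-\frac c2)B(u-b)=\kappa\,\Phi_{a-c}(u)\prod_j(u+\bar\theta_j)$. If every $\theta_j$ is imaginary, the two products coincide and the claim is clear. Otherwise $\prod_j|u-\theta_j|-\prod_j|u+\bar\theta_j|$ is positive for $\operatorname{Re}u>0$ and negative for $\operatorname{Re}u<0$.
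\end{proof}

\begin{theorem}\label{thm:real}
Every lacunary pair is real-rooted.
\end{theorem}

\begin{proof}
Take $v_1$ as the root. We claim that a matching on $V$ is admissible exactly when every other node has an earlier neighbor.

If a row $v\neq v_1$ has none, then $v$ and the later columns form a closed set with $\delta>0$. If a column $v\neq v_1$ has none, deleting $v$ and the later rows from $V$ leaves a closed set that contains $v_1$ and has $\delta\geq0$. Conversely, suppose that all nodes except $v_1$ have earlier neighbors, and let $X\neq\emptyset,V$ be closed. If $v_1\notin X$, the first node of $X$ must be a column, so $\delta(X)\leq0$. If $v_1\in X$, the first node of $V\setminus X$ must be a row, so $\delta(X)=-\delta(V\setminus X)<0$. The claim follows.

Let $\Omega_s$ be the sum of $O(M)$ over the matchings on $\{v_1,\ldots,v_s\}$ in which $v_2,\ldots,v_s$ have earlier neighbors. Then $\Omega_p=H_V$, and $\Omega_1$ is a power of $\partial$ or of $y$. If $w$ is the size of $v_s$, Lemma~\ref{lem:product} gives
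$$
\Omega_s=[\partial^w,\Omega_{s-1}]\ \text{ if $v_s$ is a row},\qquad\Omega_s=[\Omega_{s-1},y^w]\ \text{ if $v_s$ is a column},
$$
since the subtracted product accounts for the extensions in which $v_s$ is isolated. The operator $\Omega_{s-1}$ is homogeneous of degree $\delta(\{v_s,\ldots,v_p\})$, which is positive if $v_s$ is a row and nonpositive if it is a column. So in both cases $\Omega_s=[S,S']$, where $S$ has degree $-a\leq0$ and $S'$ has degree $c>0$.

For an operator $S$ of degree $e$, define the polynomial $f_S$ by $Sy^k=f_S(k+\frac{e+1}2)\,y^{k+e}$, and call $S$ \emph{good} if $f_S\in\Phi_{-e}\mathcal I$. The operators $y^w$ and $\partial^w$ are good, with polynomials $1$ and $\Phi_w$. For $S,S'$ as above,
\begin{align}\label{eq:comm}
f_{[S,S']}(u)=f_S(u+\tfrac c2)f_{S'}(u+\tfrac a2)-f_S(u-\tfrac c2)f_{S'}(u-\tfrac a2).
\end{align}
By Lemma~\ref{lem:shift} and induction, every $\Omega_s$ is good.

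In the last commutator we have $a=c$, and $Q=f_Sf_{S'}$ lies in $\Phi_c\mathcal I$. By eq.~\eqref{eq:comm}, $(H_V)_{kk}=Q(k+\frac{1+c}2)-Q(k+\frac{1-c}2)$. The sum in eq.~\eqref{eq:trace} telescopes, and the terms left at its lower end are values of $Q$ at zeros of $\Phi_c$. Hence
$$
z_\gamma P_{\alpha,\gamma}(x)=\sum_{j=0}^{c-1}Q\big(x+j-\tfrac{c-1}2\big)=\prod_{\zeta^c=1,\ \zeta\neq1}\big(E-\zeta E^{-1}\big)\,Q(x),
$$
where $E$ shifts the argument by $\frac12$. By Lemma~\ref{lem:shift}, each of the $c-1$ factors maps $\Phi_j\mathcal I$ into $\Phi_{j-1}\mathcal I$. So $P_{\alpha,\gamma}\in\Phi_1\mathcal I\subseteq\mathcal I$.
\end{proof}

For the converse, fix $r$ and $d$. Consider the positive real vectors $(\bar\alpha,\bar\gamma)$ with $\sum\bar\alpha_i=\sum\bar\gamma_j=1$, and define sizes and $\delta$ for them as before. Removing the walls $\delta(X)=0$, for $X\neq\emptyset,V$, leaves finitely many open \emph{chambers}. A pair $(\alpha,\gamma)$ lies in a chamber if $(\alpha,\gamma)/n$ does. Admissibility of a matrix depends only on its support and on the signs of the numbers $\delta(X)$, and being lacunary depends only on these signs. So we may speak of the admissible supports of a chamber, and of lacunary chambers.

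\begin{theorem}\label{thm:converse}
In a chamber that is not lacunary, the proportion of real-rooted pairs among the pairs of size $n$ tends to $0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the compact set of limits of $(\alpha,\gamma)/n$ along real-rooted pairs in the chamber with $n\to\infty$. If $\Lambda$ has measure zero, it is covered by finitely many open boxes of arbitrarily small total volume. These contain $(\alpha,\gamma)/n$ for all large real-rooted pairs, and the theorem follows by counting lattice points.

Otherwise $\Lambda$ contains a point $(\bar\alpha,\bar\gamma)$ of the open chamber for which the numbers $\lambda_{ij}=\bar\alpha_i\bar\gamma_j$ are linearly independent over $\mathbb Q$, because a nonzero bilinear form vanishes only on a null set. We show in four steps that the chamber is then lacunary.

\emph{Step 1: a limit function.} Put
$$
\Psi(\mathbf q)=\sum_{\Gamma}\ \prod_{(i,j)\in\Gamma}(1-q_{ij})\prod_{(i,j)\notin\Gamma}q_{ij},
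$$
summed over the admissible supports $\Gamma\subseteq R\times C$. The full support is admissible, so $\Psi(\mathbf 0)=1$. Along our sequence of pairs, let $h(x)=z_\gamma\big(P_{\alpha,\gamma}(x+1)-P_{\alpha,\gamma}(x)\big)$. By eq.~\eqref{eq:main},
$$
\frac{h(x)}{(x)_n}=\sum_{\substack{K\text{ admissible}\\ |K|\leq n}}\frac{\wt(K)}{(x-n+1)(x-n+2)\cdots(x-n+|K|)}.
$$
Set $x=n^2/\zeta$, with $\zeta$ in a compact subset of $\operatorname{Re}\zeta>0$. For large $n$ the term $K$ is bounded by $(2|\zeta|)^{|K|}/\prod k_{ij}!$, and it tends to $\prod(\lambda_{ij}\zeta)^{k_{ij}}/k_{ij}!$. So the sum converges locally uniformly to
$$
\sum_\Gamma\prod_{(i,j)\in\Gamma}(e^{\lambda_{ij}\zeta}-1)=e^\zeta\,\Psi\big((e^{-\lambda_{ij}\zeta})\big).
$$
This function is not identically zero, as $\Psi(\mathbf 0)=1$. In particular $P_{\alpha,\gamma}$ is nonconstant for large $n$. Its zeros are imaginary, so $|P_{\alpha,\gamma}(x+1)|>|P_{\alpha,\gamma}(x)|$ and $h(x)\neq0$ for $\operatorname{Re}x>0$. By Hurwitz's theorem,
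\begin{align}\label{eq:nonzero}
\Psi\big((e^{-\lambda_{ij}\zeta})\big)\neq0\qquad\text{for }\operatorname{Re}\zeta>0 .
\end{align}

\emph{Step 2: $\Psi$ has no zero in the open unit polydisc.} This is the known passage from exponential polynomials to Lee-Yang polynomials (see~\cite{ACV}). Let $|\theta_{ij}|=1$. By Kronecker's theorem, $\Psi((\theta_{ij}e^{-\lambda_{ij}\zeta}))$ is a locally uniform limit of vertical translates of the function in eq.~\eqref{eq:nonzero}. It tends to $1$ as $\zeta\to+\infty$, so it has no zero with $\operatorname{Re}\zeta>0$. Thus $\Psi$ does not vanish on the torus $|q_{ij}|=e^{-s\lambda_{ij}}$, for any $s>0$.

Consider the set of $s>0$ such that $\Psi$ has no zero in the closed polydisc with these radii. It is open and contains all large $s$. For $s$ in this set, the maximum principle for $1/\Psi$ shows that $|\Psi|$ has the same minimum on the polydisc as on the torus. Both minima are continuous in $s$ and the second is always positive, so the set is also closed. It is therefore all of $(0,\infty)$.

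\emph{Step 3: disjoint obstructions.} Call $B\subseteq R\times C$ an \emph{obstruction} if it is minimal among the sets whose complement is not admissible. Setting the variables outside $B$ to zero turns $\Psi$ into $1-q^B$, where $q^B=\prod_{(i,j)\in B}q_{ij}$. Give the variables in $B$ the values $s\theta_{ij}$, with $|\theta_{ij}|=1$ and $\theta^B=1$. For $0<s<1$, the resulting polynomial in the other variables has no zero in their open unit polydisc. For $s=1$ it vanishes at the origin, so by Hurwitz's theorem it vanishes identically.

The points $\theta$ are Zariski dense in the hypersurface $q^B=1$. Hence the irreducible polynomial $1-q^B$ divides $\Psi$. Since $\Psi$ has degree at most one in each variable, distinct obstructions are disjoint.

\emph{Step 4: the order.} Call a set of nodes \emph{heavy} if its total size exceeds $1$. Such a set contains both a row and a column. Inside a chamber, a support fails to be admissible exactly when some closed set $I\cup(C\setminus J)$ has $\delta>0$. This means that the support misses a rectangle $I\times J$ with $I\cup J$ heavy. So the obstructions are the rectangles of the minimal heavy sets.

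Order the nodes $v_1,\ldots,v_p$ by weakly decreasing size. Let $X_s$ consist of $v_s$ and the earlier nodes of the opposite kind. We prove by downward induction that $X_s$ is a minimal heavy set for $s\geq2$. By symmetry, let $v_s$ be a row. The heavy set $\{v_s\}\cup C$ contains a minimal heavy set $X$, whose only row is $v_s$.

If $X$ contains no later column, then $X\subseteq X_s$ and $X_s$ is heavy. If $X$ contains a column $v_k$ with $k>s$, then the rectangles of $X$ and $X_k$ share the cell $(v_s,v_k)$, so $X=X_k$ by Step 3. Then $X=\{v_s,v_k\}$, and $v_s$ is the only row before $v_k$. Thus $v_1$ is a column, at least as large as $v_k$, and $X_s\supseteq\{v_s,v_1\}$ is again heavy. Moreover, $v_s$ is a smallest node of $X_s$, and deleting it leaves only columns, of total size at most $1$. So $X_s$ is minimal.

Finally, $X_s$ is heavy exactly when the size of $v_s$ exceeds the total size of the later nodes of the opposite kind. So the chamber is lacunary.
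\end{proof}

\begin{corollary}
All pairs with $r$ faces and $d$ white vertices are real-rooted if and only if $r=1$, or $d=1$, or $r=d=2$.
\end{corollary}

\begin{proof}
In these cases, after sorting the parts decreasingly, every pair belongs to one of the two lacunary families given above. In all other cases $1/r+1/d<1$. The lacunary condition at $v_2$ forces $v_1$ and $v_2$ to be of opposite kinds, with total normalized size at least $1$. So a chamber containing a point close to $(\frac1r,\ldots,\frac1r;\frac1d,\ldots,\frac1d)$ is not lacunary.
\end{proof}

For a concrete family, take $\alpha=(3L,3L)$ and $\gamma=(2L,2L,2L)$. All $\lambda_{ij}$ equal $1/6$, and
$$
\Psi(q,\ldots,q)=(1-q)^6+6q(1-q)^5+6q^2(1-q)^4=(1-q)^4(1+4q+q^2)
$$
vanishes at $q=\sqrt3-2$. Step 1 did not use linear independence, so these pairs fail to be real-rooted for all large $L$. Stanley~\cite{St11} found zeros off the imaginary axis for $\alpha=\gamma=(3,3,2)$, with nontransitive factorizations included, and asked whether this example is the smallest (see~\cite{BC2}). Our family has fewer cycles, though larger $n$, and all its factorizations are transitive.

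\subsection{Jackson's formula}

Here $t$ is arbitrary and $\gamma=[1^n]$, so that $P_{\alpha,[1^n]}(\mathbf x)$ counts transitive factorizations $\omega=\pi_1\cdots\pi_t$ by the numbers of cycles of all factors.

\begin{corollary}[Jackson's formula for $r$ faces]\label{cor:jackson}
For positive integers $x_1,\ldots,x_t$ with minimum $N$,
$$
P_{\alpha,[1^n]}(\mathbf x)=\sum_{u=1}^N\ \sum_{(b_{\mathbf i})}\ \frac1{\prod_{\mathbf i}b_{\mathbf i}!}\ \prod_{s=1}^t\Big\{(x_s-u)_{k_{s,0}}\prod_{i=1}^r(\alpha_i)_{k_{s,i}}\Big\}.
$$
The inner sum is over the multisets of $n$ words $\mathbf i\in\{0,1,\ldots,r\}^t$, with multiplicities $b_{\mathbf i}$, such that for every $I\subseteq[r]$ at least $\sum_{i\in I}\alpha_i$ of the words contain a letter of $I$, and more do so if $1\in I\neq[r]$. The number of words whose $s$-th letter is $i$ is denoted by $k_{s,i}$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:const}, give each column the word whose $s$-th letter is the row to which $M_s$ joins it, or $0$ if there is none. A given multiset arises from $\frac{n!}{\prod b_{\mathbf i}!}\prod_s\prod_{i\geq1}(\alpha_i)_{k_{s,i}}$ tuples $M$. Moreover $n-|M_s|=k_{s,0}$ and $z_\gamma=n!$.
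\end{proof}

For $r=1$ only the zero word is forbidden. With $Q=\prod_s(1+q_s)-1$, the inner sum is then $n!^{\,t-1}[q_1^n\cdots q_t^n]\,Q^n\prod_s(1+q_s)^{x_s-u}$. Summing the geometric progression in $u$ gives
$$
P_{(n),[1^n]}(\mathbf x)=n!^{\,t-1}\,[q_1^n\cdots q_t^n]\ Q^{n-1}\prod_s(1+q_s)^{x_s},
$$
because the other boundary term has degree $n-1$ in any $q_s$ with $x_s=N$. This is Jackson's formula~\cite{J88}.

\subsection{The Harer-Zagier formula}

For $n=2e$, the polynomial $P_{\alpha,[2^e]}(x)$ counts, by vertices, the ways of gluing $r$ labeled polygons with $\alpha_1,\ldots,\alpha_r$ sides into a connected oriented surface.

\begin{corollary}[Harer-Zagier formula for $r$ faces]\label{cor:HZ}
We have
$$
P_{\alpha,[2^e]}(x)=\sum\binom{x}{a+1}\binom{a}{a_1,\ldots,a_r}\frac{\prod_i(\alpha_i)_{k_i}}{\prod_i2^{b_{ii}}\prod_{i\leq j}b_{ij}!},
$$
where $a=\sum_ia_i$ and $k_i=a_i+2b_{ii}+\sum_{j\neq i}b_{ij}$. The sum is over nonnegative integers $a_i$ and $b_{ij}=b_{ji}$, for $i,j\in[r]$, such that $a+\sum_{i\leq j}b_{ij}=e$ and
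$$
\sum_{i\in I}a_i+\sum_{\substack{i\leq j\\ \{i,j\}\cap I\neq\emptyset}}b_{ij}\ \geq\ \frac12\sum_{i\in I}\alpha_i
$$
for all $I\subseteq[r]$, with strict inequality if $1\in I\neq[r]$.
\end{corollary}

\begin{proof}
In an admissible matrix of nonzero weight, each column sums to $1$ or $2$. Suppose that $a_i$ columns have a single $1$ in row $i$, that $b_{ii}$ have a $2$ in row $i$, and that $b_{ij}$ have a $1$ in both rows $i\neq j$. Such columns contribute the factors $2$, $1$ and $2$ to $\wt(K)$, and they can be arranged in $e!/(\prod_ia_i!\prod_{i\leq j}b_{ij}!)$ ways. The row sums are the $k_i$, and $n-|K|=a$. Substitute in eq.~\eqref{eq:main}, with $z_\gamma=2^ee!$.
\end{proof}

For $r=1$ we have $b_{11}=e-a$, and the corollary reads
$$
P_{(2e),[2^e]}(x)=(2e-1)!!\sum_{a\geq0}2^a\binom ea\binom x{a+1},
$$
which is the formula of Harer and Zagier~\cite{HZ}.

\subsection*{Open problems}

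By Theorem~\ref{thm:poly}, maps whose black vertices are colored with $k$ given colors, all of them used, are as numerous as maps with a chosen face of codimension $k-1$ in their polytope. Our proof uses characters, and we do not have a bijection. We also do not know whether the genus distribution is log-concave for all $\alpha$ and $\gamma$. Theorem~\ref{thm:converse} shows that this cannot be settled through real zeros.

\end{document}
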